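# Potential conservation laws and coverings of second-order evolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the potential conservation laws of all levels for every analytic equation $u_t=H(t,x,u,u_x,u_{xx})$, near generic points. New laws appear only up to the second level, and exactly eleven patterns of dimensions occur. The equations with a purely potential law form two explicit families. These results follow from a classification of all finite-rank coverings, abelian or not: outside five linearizable families, an equation has a universal covering of rank at most five, and a single equation attains this bound.

## 1. Introduction

We study the equations
$$\mathcal E:\qquad u_t=H(t,x,u,u_x,u_{xx}),\qquad H_{u_{xx}}\neq0,\tag{1}$$
up to *equivalence*, meaning contact transformations with $\tilde t=T(t)$.

### Previous results

Ivanova, Popovych and Sophocleous [IPS], extending [PI], classified the local conservation laws of the subclass
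$$f(x)u_t=(g(x)A(u)u_x)_x+h(x)B(u)u_x$$
and gave a list of its potential conservation laws.

The *local* laws of the whole class (1) were described by Bryant and Griffiths [BG] when $H_t=0$, and by Popovych and Samoilenko in general. We use the following results from [PS, Lemmas 3–6 and their corollaries].

- **(PS1)** If (1) has a nonzero conservation law, then $H$ is fractional-linear in $u_{xx}$.
- **(PS2)** Given one nonzero law, an equivalence brings its density to $u$ and the equation to $u_t=D_xG(t,x,u,u_x)$. Given two independent laws, an equivalence brings their densities to $u,xu$ and the equation to $u_t=D_x^2K(t,x,u)$.
- **(PS3)** An equation with three independent laws is equivalent to a linear one.

For linear equations, all potential laws are local [PKI]. For the whole class (1), [PS] points to the iterated construction of potential systems but does not carry it out, and I know of no later solution.

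On non-abelian coverings, Marvan [M] classified the second-order evolution equations with an irreducible $\mathfrak{sl}_2$-valued zero-curvature representation. A general theory of Lie algebras governing coverings is developed in [I, IM].

### Conventions

All objects are real-analytic. All statements are local and generic: every nonempty open set contains a nonempty open subset on which the statement holds. We shrink domains without comment.

We regard $\mathcal E$ as a space with coordinates $t,x,u_0,u_1,\dots$ and total derivatives $D_t,D_x$. Each function depends on finitely many coordinates. A *covering of rank $r$* [KV] adds coordinates $w^1,\dots,w^r$ and extends $D_t,D_x$ to commuting vector fields. The functions $D_tw^i,D_xw^i$ may depend on $w$ and on derivatives of $u$ of any order.

A covering is *irreducible* if it has no nonconstant first integral ($D_tI=D_xI=0$) on any open subset. A covering $\mathcal Z$ *dominates* $\mathcal Y$ if there is a submersion $\mathcal Z\to\mathcal Y$ over $\mathcal E$ intertwining the total derivatives.

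A *conservation law* is a form $\varrho\,dx+\sigma\,dt$ with $D_t\varrho=D_x\sigma$, taken modulo the forms $d_HZ=D_xZ\,dx+D_tZ\,dt$. We write $\mathrm{CL}$ for the space of germs of laws at a point. These notions depend only on the plane field spanned by $D_t,D_x$, whose sections we call *total* fields.

A *potential* of a law is a new variable $w$ with $w_x=\varrho$, $w_t=\sigma$. A *potential system* is obtained by repeatedly adjoining potentials of independent laws. One of its laws is *purely potential* if it is not the pullback of a law of $\mathcal E$.

Put $\mathcal E^0=\mathcal E$ and $d_k=\dim\mathrm{CL}(\mathcal E^k)$. If $0<d_k<\infty$, let $\mathcal E^{k+1}$ be obtained by adjoining potentials for a basis of $\mathrm{CL}(\mathcal E^k)$. Thus $d_k$ counts the new laws of level $k$. The *signature* of $\mathcal E$ is $(d_0,d_1,\dots)$, stopped at the first $0$ or $\infty$.

### Results

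Call an equation *exceptional* if it is equivalent to one of (E1)–(E5), and *non-exceptional* if this holds on no open subset. Each of (E1)–(E5) is covered by a linear equation
$$\mathcal L:\quad \psi_t=\psi_{yy}+V(t,y)\psi,$$
where $V=0$ in the last three rows.

| | Equation | Covering by $\mathcal L$ | Signature |
|---|---|---|---|
| (E1) | $u_t=u_{xx}+V(t,x)u$ | $x=y,\ u=\psi$ | $(\infty)$ |
| (E2) | $u_t=u_{xx}+2uu_x+V_x$ | $x=y,\ u=\psi_y/\psi$ | $(1,\infty)$ |
| (E3) | $u_t=u^2u_{xx}$ | $x=\psi,\ u=x_y$ | $(2,\infty)$ |
| (E4) | $u_t=u^2u_{xx}+2u^2$ | $x=\psi_y/\psi,\ u=x_y$ | $(2,\infty)$ |
| (E5) | $u_t=u^2u_{xx}-x^2u_x+3xu$ | $x=2(\ln\psi)_{yy},\ u=x_y$ | $(2,1,\infty)$ |

These equations and substitutions are known from the symmetry classification of Svinolupov and Sokolov [Sv, SS]. Their characterization by conservation laws and coverings below is new.

**Theorem A.** Let $\mathcal E$ be any equation (1).

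1. If $\mathcal E$ is exceptional, its signature is as in the table. The last $\mathcal E^k$ is linear, and adjoining further potentials produces no new laws.
2. If $\mathcal E$ is non-exceptional, its signature is one of
$$(0),\quad(1,0),\quad(2,0),\quad(1,1,0),\quad(1,2,0),\quad(2,1,0),\quad(1,2,1,0),$$
and all seven occur.
3. $\mathcal E$ has a purely potential law if and only if it is equivalent to one of
$$u_t=D_x(D_xF+uF),\qquad F=F(t,x,u),\quad F_u\ne0,\tag{N1}$$
$$u_t=-D_x\big(D_x(F_x/u)+c_1F_x+c_0Fu\big),\qquad F=F(t,x),\quad F_x\neq0,\tag{N2}$$
where $c_0,c_1$ are constants.

In particular, no new conservation law appears beyond the second level, and this bound is sharp.

**A correction to [IPS].** For every nonvanishing $f$, the equation $f(x)u_t=(u^{-2}u_x)_x$ has the form (N2) in the unknown $fu$. Its potential system $v_x=fu$, $v_t=u^{-2}u_x$ has the law
$$D_t\big(\tfrac12v^2\big)+D_x\Big(\frac vu-\int f\,dx\Big)=0.$$
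This law is purely potential, because its derivative along $\partial_v$ is the nonzero law with density $v$. The final theorem of [IPS] (arXiv version) lists only $f=1$ and $f=x^{-2}$ for these equations, so it omits this family.

An irreducible covering $\mathcal Z$ is *Galois* if its fibres have a frame of vertical vector fields commuting with $D_t,D_x$. By irreducibility, every vertical field commuting with $D_t,D_x$ is then a constant combination of this frame. These fields form a Lie algebra $\mathfrak g$, and each subalgebra $\mathfrak h$ defines a quotient covering $\mathcal Z/\mathfrak h$. Write $\mathfrak h'=[\mathfrak h,\mathfrak h]$.

**Theorem B.**

1. Every irreducible covering of (1) is, in suitable coordinates, again an equation (1).
2. A non-exceptional equation has a Galois covering $\mathcal U$ with $\dim\mathfrak g\le5$ whose quotients $\mathcal U/\mathfrak h$ are all its irreducible coverings. Moreover,
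$$\mathrm{CL}(\mathcal U/\mathfrak h)\cong(\mathfrak h/\mathfrak h')^*,\qquad\dim\mathfrak h/\mathfrak h'\le2.$$
3. The value $\dim\mathfrak g=5$ occurs exactly for the equations equivalent to
$$u_t=u^2u_{xx}-2x^2u_x+5xu.\tag{E6}$$
Then $\mathfrak g=\mathfrak{sl}_2\ltimes\mathbb R^2$, and $\mathcal U$ is the affine curve-shortening flow $v_t=3v_{yy}^{1/3}$.
4. An exceptional equation has irreducible coverings of arbitrarily large rank. Each is dominated by a potential system of $\mathcal L$. Every law of every irreducible covering of $\mathcal L$ is the pullback of a local law of $\mathcal L$.

The module of contact forms in §2 is borrowed from control theory [AMP]. The bracket computations in §4 are in the spirit of Wahlquist and Estabrook [WE]. The correspondence between coverings and subalgebras follows the viewpoint of [I].

## 2. Irreducible coverings are evolution equations

Let $\mathcal Y$ be a covering of rank $r$, and let $\mathbb K$ be the field of fractions of its analytic functions on a connected open set. Let $\Omega$ be the $\mathbb K$-space of *contact forms*, the 1-forms annihilating $D_t,D_x$. Total fields act on $\Omega$ by Lie derivative. For a function $\phi$ and a form $\tau\in\Omega$ put
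$$d_V\phi=d\phi-d_H\phi\in\Omega,\qquad d_V\tau=d\tau-dt\wedge D_t\tau-dx\wedge D_x\tau\in\Lambda^2\Omega.$$
The operator $d_V$ commutes with $D_t$ and $D_x$.

The form $\Theta=d_Vu$ generates a free $\mathbb K[D_x]$-submodule of $\Omega$ of codimension $r$ over $\mathbb K$. The ring $\mathbb K[D_x]$ is a left and right principal ideal domain. A finitely generated module over it is therefore the direct sum of its torsion and a free module [J, Ch. 3]. Hence
$$\Omega=\mathrm{Tor}\oplus\mathbb K[D_x]\theta,\qquad\dim_{\mathbb K}\mathrm{Tor}\le r.$$
Write $\theta_k=D_x^k\theta$.

**Lemma 1.** $\mathrm{Tor}$ has a basis $dI_1,\dots,dI_m$, where the $I_j$ are first integrals. Their common level sets are irreducible coverings. In particular, $\mathcal Y$ is irreducible if and only if $\mathrm{Tor}=0$.

*Proof.* The differential of a first integral is a contact form killed by $D_x$, so it is torsion.

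The space $\mathrm{Tor}+D_t\mathrm{Tor}$ is finite-dimensional and $D_x$-invariant, so it equals $\mathrm{Tor}$. The operator $d_V$ induces a module homomorphism $\mathrm{Tor}\to\Lambda^2(\Omega/\mathrm{Tor})$. The target is torsion-free, because $D_x$ raises the largest index in a nonzero sum $\sum c_{ij}\theta_i\wedge\theta_j$. So this homomorphism vanishes.

Thus $\mathrm{Tor}$ is a Frobenius system in finitely many variables, with a basis $dI_j$. These are contact forms, so the $I_j$ are first integrals. They are independent along the fibres because $\mathrm{Tor}\cap\mathbb K[D_x]\Theta=0$.

Finitely many identities express $\Theta$ and the $d_Vw^i$ through the $dI_j$ and the $\theta_k$. Restrict them to a level set, in a region where their coefficients are analytic. The contact module of the level set is then generated by $\theta$. Being infinite-dimensional, it is free, so the level set is irreducible. ∎

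**Lemma 2.** Two irreducible coverings over the same open set are dominated by a common irreducible covering.

*Proof.* Take a level set of Lemma 1 in their fibre product. The contact forms of either factor span a free submodule, which meets $\mathrm{Tor}$ trivially. So the level set projects submersively to each factor. ∎

Reversing time if necessary, assume $H_{u_2}>0$, and put $D=H_{u_2}^{1/2}D_x$.

**Proposition 3.** An irreducible covering of rank $r$ has coordinates $t,y,v_0,v_1,\dots$ in which it is an equation $v_t=G(t,y,v,v_1,v_2)$. Moreover $D=\eta D_y$ with $\eta^2=G_{v_2}$, and $x,u,u_1$ depend only on $t,y,v_0,\dots,v_{r+1}$.

*Proof.* We have $\Theta=M\theta$ and $D_t\theta=L\theta$ with $M,L\in\mathbb K[D_x]$. Counting codimension shows that $M$ has order $r$. Comparing leading terms in $D_t\Theta=\sum H_{u_k}D_x^k\Theta$ gives
$$L=\ell_2D_x^2+\ell_1D_x+\ell_0,\qquad\ell_2=H_{u_2}.$$
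Applying $d_V$ to $D_t\theta=L\theta$ gives
$$(D_t-L)\,d_V\theta=\sum_{k\le2}d_V\ell_k\wedge\theta_k.\tag{2}$$

Since $D_t\theta_k=\ell_2\theta_{k+2}+$ lower terms, for $k<l$ we have
$$(D_t-L)(c\,\theta_k\wedge\theta_l)=-2\ell_2c\,\theta_{k+1}\wedge\theta_{l+1}+\cdots.$$
The omitted terms are multiples of $\theta_{k'}\wedge\theta_l$ with $k'\le k+1$, and of $\theta_k\wedge\theta_{l'}$ with $l'\le l+1$.

Write $d_V\theta=\sum_{i<j}c_{ij}\theta_i\wedge\theta_j$. Suppose that some $c_{ij}$ with $i\ge2$ is nonzero, and take the lexicographically largest such pair. The coefficient of $\theta_{i+1}\wedge\theta_{j+1}$ in (2) is $-2\ell_2c_{ij}$ on the left and $0$ on the right, a contradiction. Therefore
$$d\theta\equiv(dx+\tau)\wedge\theta_1\pmod{dt,\theta}\qquad\text{for some }\tau\in\Omega.$$
So $dt\wedge\theta\wedge d\theta\ne0$ and $dt\wedge\theta\wedge(d\theta)^2=0$. By Pfaff's theorem with parameter $t$, after rescaling $\theta$,
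$$\theta=dv-v_1\,dy-G\,dt.$$

Since $D_x\theta\ne0$, one of $D_xy$ and $D_xv_1$ is nonzero. After a Legendre transformation we may assume $D_xy\neq0$. Define commuting total fields and functions
$$D_y=(D_xy)^{-1}D_x,\qquad\bar D_t=D_t-(D_ty)D_y,\qquad v_k=D_y^kv.$$
The forms $\bar\theta_k=D_y^k\theta=dv_k-v_{k+1}dy-(D_y^kG)\,dt$ are a basis of $\Omega$.

For all large $N$, the $N+r+1$ pointwise independent forms $\Theta,\dots,D_x^N\Theta,d_Vw^i$ are combinations of $\bar\theta_0,\dots,\bar\theta_{N+r}$. The coefficients are analytic on one fixed open set. So both families have the same pointwise span, and
$$(t,x,u_0,\dots,u_N,w)\mapsto(t,y,v_0,\dots,v_{N+r})$$
is a local diffeomorphism. The identity
$$\sum G_{v_k}\bar\theta_k=\bar D_t\theta=L\theta-(D_ty)\bar\theta_1$$
shows that $G$ has order two, with $G_{v_2}=H_{u_2}(D_xy)^2$.

Finally, write $\Theta=\sum_{k\le r}c_k\bar\theta_k$ with $c_r\ne0$. Modulo $dt,\bar\theta_0,\dots,\bar\theta_r$,
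$$c_r\,dy\wedge\bar\theta_{r+1}\equiv d\Theta\equiv dx\wedge D_x\Theta\equiv c_r(D_xy)\,dx\wedge\bar\theta_{r+1}.$$
Hence $dx\in\langle dt,dy,\bar\theta_0,\dots,\bar\theta_{r+1}\rangle$. The same holds for $du$ and $du_1$, which are combinations of $dt,dx,\Theta,D_x\Theta$. ∎

This proves Theorem B(1). The case $r=0$ shows that $t$-preserving isomorphisms between equations (1) are contact transformations.

## 3. A normal form for rank at least four

Let $\mathcal Y$ be irreducible of rank $r\ge4$. In this section, *order* refers to the coordinates $v_k$, and a *base* object is one defined on $\mathcal E$. The field $D$ is a base field.

### 3.1. Adapted base coordinates

Let $\mathcal B$ be the $\mathbb K$-span of the differentials of base functions, and put
$$\mathcal B_k=\mathcal B\cap\langle dt,dy,dv_0,\dots,dv_k\rangle.$$
Since $D_x^j\Theta$ has order exactly $r+j$, Proposition 3 gives $\mathcal B_{r+j}=\langle dt,dx,du_0,\dots,du_j\rangle$ for $j\ge1$. Since $\eta$ has order at most two,
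$$\mathcal B_{k-1}=\{\omega\in\mathcal B_k:\omega(\partial_{v_k})=0\}=\{\omega\in\mathcal B_k:\mathrm{Lie}_D\,\omega\in\mathcal B_k\}\qquad(k\ge2).\tag{3}$$

Suppose $\mathcal B_k=\langle dt,dz_1,\dots,dz_m\rangle$ with base functions $z_i$ and $m\ge2$. Then $\mathcal B_{k-1}\ne\mathcal B_k$, since otherwise $\mathcal B_k\cap\Omega$ would be a nonzero torsion submodule.

By (3), the ratios of the functions $\partial z_i/\partial v_k$ are base functions. They have order at most $k$, so they are functions of $t,z$. They thus define a line field in $(t,z)$-space. Its first integrals are $t$ and $m-1$ further functions, and their differentials span $\mathcal B_{k-1}$.

Applying this for $k=r+1$ and $k=r$ gives base functions $z,z'$ with
$$\mathcal B_r=\langle dt,dz,dz'\rangle,\qquad\mathcal B_{r-1}=\langle dt,dz\rangle.$$

**Case I: $z$ has order $r-1$.** Put $\kappa=z$, $n=r-1$ and $\kappa_j=D^j\kappa$. Counting dimensions shows that $t,\kappa,\kappa_1,\dots$ are coordinates on $\mathcal E$.

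**Case II: $z$ has smaller order.** Then $Dz$ is a nonzero function of $(t,z)$. Replace $z$ by $s(t,z)$ with $Ds=1$. Since $D_ys=1/\eta$, the order of $s$ is at most one. Put $\kappa=z'$, $n=r$ and $\kappa_j=D^j\kappa$. Then $t,s,\kappa,\kappa_1,\dots$ are coordinates on $\mathcal E$.

In both cases $\kappa$ has order exactly $n\ge3$. With $\xi=(y,v_0,\dots,v_{n-1})$, the functions $t,\xi,\kappa,\kappa_1,\dots$ are coordinates on $\mathcal Y$.

**Lemma 4.** After reparametrizing $\kappa$, there is a total base field $\nabla$ with $\nabla t=1$ such that
$$\nabla\kappa=\kappa_2+f_\kappa\kappa_1+g,\qquad[\nabla,D]=hD,\qquad\nabla\xi-D^2\xi\ \text{ has order}\le n.\tag{4}$$
In Case I, $f,g,h$ are functions of $(t,\kappa)$. In Case II, $f,g$ are functions of $(t,s,\kappa)$, $h=0$ and $\nabla s=0$.

*Proof.* If $\phi$ has order at most $m$, where $m\ge2$, then $\bar D_t\phi-D^2\phi$ has order at most $m+1$, because $\eta^2=G_{v_2}$. So the last condition in (4) holds for every field $\bar D_t+eD$ with $e$ of order at most $n$.

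For $\phi=\kappa$, the difference is a polynomial of degree at most two in $v_{n+1}$. Also $\bar D_t\eta$ has order at most four and is affine in $v_4$. Since $\kappa_1$ is affine in $v_{n+1}$,
$$\bar D_t\kappa=N:=\kappa_2+p\kappa_1^2+q\kappa_1+g,\qquad[\bar D_t,D]=(h_1\kappa_1+h_0)D,$$
with coefficients depending on $(t,\xi,\kappa)$.

*Case II.* The field $\nabla=\bar D_t-(\bar D_ts)D$ is determined by $\nabla t=1$ and $\nabla s=0$. So it is a base field and commutes with $D$. The function $\bar D_ts$ has order at most $3\le n$. Hence $\nabla\kappa$ has the same form as $N$, with coefficients depending only on $(t,s,\kappa)$. Replacing $\kappa$ by $\Phi(t,s,\kappa)$, where $\Phi_{\kappa\kappa}=p\Phi_\kappa$ and $\Phi_\kappa\ne0$, removes $p$.

*Case I.* The field $\nabla_0=\bar D_t-(N/\kappa_1)D$ is determined by $\nabla_0t=1$ and $\nabla_0\kappa=0$, so it is a base field. Thus
$$\nabla_0\kappa_1=DN+(h_1\kappa_1+h_0)\kappa_1-N\kappa_2/\kappa_1$$
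is independent of $\xi$. As a polynomial in $\kappa_2$, it has linear coefficient $p\kappa_1-g/\kappa_1$. So $p$ and $g$ are independent of $\xi$, and we remove $p$ as before.

Now $\nabla_1=\bar D_t-qD=\nabla_0+\kappa_1^{-1}(\kappa_2+g)D$ is a base field, and
$$[\nabla_1,D]=(h_1\kappa_1+h_0+Dq)D.$$
The coefficient is a base function affine in $\kappa_1$, with no higher $\kappa_j$. Write it as $f_{\kappa\kappa}\kappa_1+h$, and take $\nabla=\nabla_1+f_\kappa D$. ∎

In Case II, (4) gives the equation $\mathcal E$ directly in the variables $(t,s,\kappa)$. In Case I, take $x=\kappa$ and $u=\kappa_1$ as new variables. Then $u_t=\nabla\kappa_1-\kappa_2\nabla\kappa/\kappa_1$, so $\mathcal E$ is equivalent to
$$u_t=u^2u_{xx}-gu_x+f_{xx}u^2+(g_x+h)u.\tag{5}$$

### 3.2. The bracket relation

Let $W$ be the space with coordinates $(t,\xi)$. On functions on $W$, the fields $D$ and $\nabla$ act as $X$ and $\kappa_1X_\kappa+R$. Here $X,R$ are vector fields on $W$ depending on the parameter $\kappa$. The identity $[\nabla,D]=hD$ becomes
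$$(f_\kappa\kappa_1+g)X_\kappa+[\kappa_1X_\kappa+R,X]-\kappa_1^2X_{\kappa\kappa}-\kappa_1R_\kappa=hX.$$

The coefficient of $\kappa_1^2$ gives $X=Q+\kappa P_0$. Put $P_{j+1}=[Q,P_j]$, and normalize $f|_{\kappa=0}=0$. The coefficient of $\kappa_1$ gives $R=S+fP_0-\kappa P_1$ with $S$ independent of $\kappa$. The remaining terms give
$$[S,Q]+\kappa\big([S,P_0]+P_2\big)+\kappa^2[P_0,P_1]=fP_1+(f_s+\kappa h-g)P_0+hQ,\tag{6}$$
where $f_s=0$ in Case I. We have $St=1$ and $Qt=P_jt=0$. In Case II also $Qs=1$ and $Ss=P_js=0$.

Since $X=\eta(\partial_y+v_1\partial_{v_0}+\dots+v_n\partial_{v_{n-1}})$ and $\eta$ is a function on $W$, the field $P_0$ is a nonzero multiple of $\partial_{v_{n-1}}$. By induction, for $j\le n-1$, the field $P_j$ is a nonzero multiple of $\partial_{v_{n-1-j}}$ modulo $Q,P_0,\dots,P_{j-1}$. Therefore
$$Q,P_0,\dots,P_{n-1}\ \text{ are pointwise independent.}\tag{7}$$
In particular, by (6), the functions $f$, $h$ and $f_s+\kappa h-g$ are polynomials of degree at most two in $\kappa$.

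The operator $\Box=\operatorname{ad}S+(\operatorname{ad}Q)^2$ satisfies
$$\Box[Y,Z]=[\Box Y,Z]+[Y,\Box Z]+2\big[[Q,Y],[Q,Z]\big].\tag{8}$$

## 4. Coverings of rank at least five

**Proposition 5.** If $\mathcal E$ has an irreducible covering of rank $r\ge5$, then either $\mathcal E$ is exceptional, or $r=5$ and $\mathcal E$ is equivalent to (E6).

*Proof.* All normalizations below preserve the form of (4), and hence (6) and (7).

### Case II

A change $\kappa\mapsto m(t,s)\kappa+k(t,s)$ gives $f=a\kappa^2$ with $a\in\{0,1\}$. Write $-g=b\kappa^2+\alpha\kappa+\gamma$, with coefficients depending on $(t,s)$. By (6),
$$[P_0,P_1]=aP_1+bP_0,\qquad\Box P_0=\alpha P_0,\qquad[S,Q]=\gamma P_0.$$
Consequently $\Box P_1=\alpha P_1+\alpha_sP_0$. Applying $\operatorname{ad}Q$ and $\Box$ to the first relation gives
$$[P_0,P_2]=aP_2+bP_1+b_sP_0,\qquad2[P_1,P_2]=(2b_s-a\alpha)P_1+b_1P_0$$
for some function $b_1(t,s)$. The Jacobi identity for $P_0,P_1,P_2$ now reads
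$$abP_2+\big(b^2-\tfrac12a^2\alpha\big)P_1\equiv0\pmod{P_0}.$$
So $b=0$ and $a\alpha=0$. If $a=1$, the equation is (E2). If $a=0$, subtracting a particular solution gives (E1).

### Case I

A dot denotes $d/dt$. Normalize in four steps.

- Subtract from $\kappa$ a solution of $\dot k=g(t,k)$, to get $g(t,0)=0$.
- Replace $(D,\nabla)$ by $(\ell(t)D,\ell(t)^2\nabla)$ and reparametrize time, to get $h(t,0)=0$.
- Multiply $\kappa$ by a function of $t$, to get $g_\kappa(t,0)=0$.
- Add $e(t)D$ to $\nabla$, to get $f_\kappa(t,0)=0$.

Then
$$f=a\kappa^2,\qquad h=c\kappa^2+\beta\kappa,\qquad g=\kappa h-b\kappa^2,$$
with $a,b,c,\beta$ functions of $t$. By (6),
$$[P_0,P_1]=aP_1+bP_0+cQ,\qquad[S,Q]=0,\qquad\Box P_0=\beta Q.$$
Hence $\Box Q=0$ and $\Box P_j=0$ for $j\ge1$. Applying $\operatorname{ad}Q$ and $\Box$ to the first relation gives
$$[P_0,P_2]=aP_2+bP_1,\qquad2[P_1,P_2]=-\beta P_2+\dot aP_1+\dot bP_0+(\dot c+b\beta)Q.\tag{9}$$
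The Jacobi identity gives
$$[P_0,[P_1,P_2]]=2a[P_1,P_2]+b[P_0,P_2]+cP_3.$$
Only the last term involves $P_3$. Since $n\ge4$, (7) forces $c=0$. The coefficients of $Q$, $P_2$ and $P_1$ then give
$$ab\beta=0,\qquad a(\beta-2b)=0,\qquad a\dot a+2b(b+\beta)=0.$$

If $a\ne0$, then $b=\beta=0$ and $a$ is constant. Scale $\kappa$ so that $a=1$. Then (5) is (E4).

Now let $a=0$, so that $b=0$ or $\beta=-b$. Applying $\operatorname{ad}Q$ and $\Box$ to the second relation of (9) gives
$$2[P_1,P_3]=-\beta P_3+\dot bP_1,\qquad4[P_2,P_3]=-\dot\beta P_2+\ddot bP_0+(2\dot b\beta+b\dot\beta)Q.\tag{10}$$

*Suppose $b=0$.* Then $\operatorname{ad}P_1$ acts as $-\beta/2$ on both $P_2$ and $P_3$. Applying it to the second relation of (10) gives $\beta\dot\beta=0$. So $\beta$ is constant, and after scaling $\kappa$ it is $0$ or $1$. Then (5) is (E3) or (E5).

*Suppose $\beta=-b\ne0$.* Put $\lambda=\dot b/b$. The relations above become
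$$Y:=[P_1,P_2]=\tfrac b2(P_2+\lambda P_0-bQ),\qquad[P_1,P_3]=\tfrac b2(P_3+\lambda P_1),$$
$$Z:=[P_2,P_3]=\tfrac b4\big(\lambda P_2+(\dot\lambda+\lambda^2)P_0-3\lambda bQ\big).$$
Applying $\operatorname{ad}Q$ to $[P_0,P_2]=bP_1$ gives $[P_0,P_3]=bP_2-Y$. The Jacobi identity $[P_1,Z]=[Y,P_3]+[P_2,[P_1,P_3]]$ reads
$$\tfrac b4\big(\lambda Y-(\dot\lambda+\lambda^2)bP_0+3\lambda bP_2\big)=bZ-b\lambda Y+\tfrac{b^2}2(\lambda P_2-P_4).$$
Therefore
$$P_4=-\tfrac54\lambda P_2+\big(\dot\lambda-\tfrac14\lambda^2\big)P_0-\tfrac14\lambda bQ.$$
By (7), $n=4$, so $r=5$. Apply $\Box$ to this identity. The coefficient of $P_2$ gives $\dot\lambda=0$. Thus
$$\nabla\kappa=\kappa_2+2\beta\kappa^2,\qquad[\nabla,D]=\beta\kappa D,\qquad\beta=\beta_0e^{\lambda t}.\tag{11}$$

If $\lambda=0$, scale $\kappa$ so that $\beta=1$. Then (5) is (E6).

The case $\lambda\ne0$ is equivalent to this one. Start from $\beta=1$ on the region $\lambda t<0$, and put
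$$\hat\kappa=t^2\kappa+t/2,\qquad\hat D=|\lambda t|^{1/2}D,\qquad\hat\nabla=|\lambda t|\nabla.$$
This gives (11) with $\hat\beta=|\lambda/t|$, and $\hat\nabla\ln\hat\beta=\lambda$. A translation of the new time and a constant scaling of $\hat\kappa$ complete the identification. ∎

## 5. Proof of Theorem B

**Lemma 6.** Let $\mathcal Z$ be a Galois covering with algebra $\mathfrak g$.

1. Every covering dominated by $\mathcal Z$ is $\mathcal Z/\mathfrak h$ for some subalgebra $\mathfrak h$.
2. The pullback $\mathrm{CL}(\mathcal Z/\mathfrak h)\to\mathrm{CL}(\mathcal Z)$ has kernel $(\mathfrak h/\mathfrak h')^*$, and its image is annihilated by $\mathfrak h$. Adjoining potentials for a basis of the kernel gives $\mathcal Z/\mathfrak h'$.

*Proof.* (1) The tangent spaces to the fibres of $\mathcal Z\to\mathcal Y$ define a map from $\mathcal Z$ to a Grassmannian of $\mathfrak g$. This distribution is invariant under $D_t,D_x$, so the coordinates of the map are first integrals. Hence the map has a constant value $\mathfrak h$. It is a subalgebra by involutivity.

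(2) The claim about the image is clear. Suppose that a law pulls back to $d_HZ$. For $Y\in\mathfrak h$, the function $\chi(Y)=YZ$ is a first integral, hence a constant. It follows that $\chi$ vanishes on $\mathfrak h'$. Also $\chi=0$ exactly when $Z$ descends to $\mathcal Z/\mathfrak h$, that is, when the law is zero.

Conversely, for $\chi\in(\mathfrak h/\mathfrak h')^*$, the Frobenius theorem gives a function $Z$ with $YZ=\chi(Y)$ for all $Y\in\mathfrak h$. Then $d_HZ$ descends. For a basis of such $\chi$, the functions $Z$ are fibre coordinates of $\mathcal Z/\mathfrak h'\to\mathcal Z/\mathfrak h$. ∎

**Lemma 7.** Adjoining potentials of independent laws to an equation (1) gives an irreducible covering.

*Proof.* A law of (1) is zero exactly when the variational derivative of its density vanishes. By analyticity, independent laws stay independent on every open subset of a connected domain.

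Adjoin one potential $w$. A nonconstant first integral must depend on $w$. One of its level sets would then express $w$ as a function on the base, making the law zero on an open set. So the covering is irreducible, and it is Galois with algebra $\mathbb R\partial_w$. By Lemma 6, the remaining laws stay independent on each of its open subsets. Continue by induction. ∎

### Part 4

For each solution of $\phi_t+\phi_{xx}+V\phi=0$, equation (E1) has a law with density $\phi u$. By the Cauchy–Kovalevskaya theorem and Lemma 7, (E1) has irreducible coverings of every rank of the form
$$w^i_x=\phi^iu,\qquad w^i_t=\phi^iu_x-\phi^i_xu.\tag{12}$$
We claim that every irreducible covering of (E1) is dominated by one of these. By Lemma 2 we may assume that its rank $r$ is at least four.

Formula (3) gives $\mathcal B_r=\langle dt,dx,du\rangle$ and $\mathcal B_{r-1}=\langle dt,dx\rangle$. Since $Dx=1$, we are in Case II with $s=x$ and $\kappa=u$. By (6),
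$$[S,Q]=0,\qquad\Box P_0=-VP_0,\qquad[P_0,P_1]=0.$$
Hence $\Box P_j$ is a combination of $P_0,\dots,P_j$ with coefficients depending on $(t,x)$.

Let $m\ge2$ and suppose that $[P_i,P_j]=0$ for $i+j<m$. Applying $\operatorname{ad}Q$ shows that all brackets with $i+j=m$ agree up to sign. Applying (8) to $[P_0,P_{m-2}]=0$ gives $[P_1,P_{m-1}]=0$. By induction, all the $P_j$ commute.

Choose coordinates $(t,x,w)$ on $W$ with $S=\partial_t$ and $Q=\partial_x$, and with $P_{j-1}=\partial_{w^j}$ for $1\le j\le r$ on the fibre over one point $(t_0,x_0)$. Every Taylor coefficient of $P_0$ in $(t,x)$ at that point is a constant combination of the $P_j$ on this fibre. It therefore commutes with all $\partial_{w^i}$. So $P_0=\sum\phi^i(t,x)\partial_{w^i}$, which gives (12) and proves the claim.

Now let $\omega$ be a nonzero law of an irreducible covering $\mathcal Y$ of (E1). Adjoin its potential, and dominate the result by a covering $\mathcal Z$ of the form (12). This covering is Galois with an abelian algebra $\mathfrak g$. By Lemma 6, $\mathcal Y=\mathcal Z/\mathfrak h$, and $\omega$ corresponds to a linear functional on $\mathfrak h$. Extending the functional to $\mathfrak g$ shows that $\omega$ is the pullback of a law with density $\phi u$.

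The assertions about (E2)–(E5) follow by composing with the covering by $\mathcal L$ and using Lemma 2.

### Part 2

Let $\mathcal E$ be non-exceptional. By Proposition 5, among its irreducible coverings over open subsets there is one, $\mathcal U$, of maximal rank $r\le5$.

Apply Lemma 2 to two copies of $\mathcal U$. By maximality the level sets have rank $r$. They are therefore the graphs of an $r$-parameter family of local isomorphisms $\Phi_c$ of $\mathcal U$ over $\mathcal E$, and these graphs foliate an open subset of the fibre product. Differentiating $\Phi_{c_0}^{-1}\Phi_c$ at $c=c_0$ gives a vertical frame commuting with $D_t,D_x$. So $\mathcal U$ is Galois after shrinking. We shrink $\mathcal E$ to its image.

By Lemma 2 and maximality, $\mathcal U$ dominates every irreducible covering. By Lemma 7 and maximality, $\mathrm{CL}(\mathcal U)=0$. Lemma 6 now describes all the coverings and their laws.

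If $\dim\mathfrak h/\mathfrak h'\ge3$, then $\mathcal U/\mathfrak h$ is equivalent to a linear equation, by Proposition 3 and (PS3). It then has irreducible coverings of every rank, contradicting maximality.

### Part 3

By Proposition 5, only (E6) can have $\dim\mathfrak g=5$. For the converse, consider $v_t=3v_2^{1/3}$ on the region $v_2>0$. Put $\gamma=(y,v)$ and $D=v_2^{-1/3}D_y$. Then
$$\det(D\gamma,D^2\gamma)=1,\qquad D^3\gamma=-\tfrac12\kappa D\gamma,$$
where $\kappa/2$ is the affine curvature, a function of order four.

There is a total field $\nabla$ with $\nabla t=1$ and $\nabla\gamma=3D^2\gamma$. Write $[\nabla,D]=hD$. Applying $\nabla$ to the first displayed identity gives $h=\kappa$. Applying it to the second gives $\nabla\kappa=\kappa_2+2\kappa^2$. This is (11) with $\beta=1$.

The special affine group acts locally simply transitively on $(y,v,v_1,v_2,v_3)$ and preserves $t,\kappa,D,\nabla$. So this flow is a Galois covering of (E6) with algebra $\mathfrak{sl}_2\ltimes\mathbb R^2$.

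The flow has no laws by (PS1), and the algebra is perfect. By Lemma 6, (E6) has no laws. Each exceptional equation has a nonzero law, with density $\phi u$, $u$, $1/u$, $1/u$ and $x/u$ respectively. Hence (E6) is non-exceptional, and this covering has maximal rank. ∎

## 6. Proof of Theorem A

**Lemma 8.** Let $\mathcal Z\to\mathcal E$ be Galois with algebra $\mathfrak s$.

1. If $\mathfrak s$ is two-dimensional and non-abelian, then $\mathcal E$ is equivalent to (N1).
2. Let $\mathfrak s=\mathbb Re\ltimes\mathfrak a$ with $\mathfrak a$ abelian of dimension two. If $e$ acts on $\mathfrak a$ as a nonzero scalar, then $\mathcal Z$ is equivalent to a linear equation. If $e$ acts as a non-scalar operator, then $\mathcal E$ is equivalent to (N2).

Conversely, every equation (N1) or (N2) has a Galois covering with a non-abelian solvable algebra.

*Proof.* The flows of elements of $\mathfrak s$ are $t$-preserving automorphisms of the equation $\mathcal Z$, hence contact transformations. Write $\mathcal Z$ in coordinates $(t,x,v)$, with $\theta=dv-v_xdx-v_tdt$. Each $e\in\mathfrak s$ is determined by its generating function $\phi=\theta(e)$. This function depends on $(t,x,v,v_x)$ and satisfies the linearized equation, and $\mathrm{Lie}_e\theta=\phi_v\theta$.

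(1) Take a basis with $[e_1,e]=e_1$. By Lemma 6 and (PS2), applied to $\mathcal Z/\mathbb Re_1$, we may assume $e_1=\partial_v$. Then $\phi_v=1$ and $e\phi=\phi$.

Modulo $dt$, the form $\theta-d\phi=i_ed\theta$ is a 1-form in $(x,v_x)$ with nonzero differential. So it equals $-\tilde p\,d\tilde x$ for functions $\tilde x,\tilde p$ of $(t,x,v_x)$, and $e\tilde x=0$. In the contact coordinates $(\tilde x,\tilde v=\phi,\tilde p)$ we have $e_1=\partial_{\tilde v}$ and $e=\tilde v\partial_{\tilde v}$. Dropping tildes, the invariant equations are
$$v_t=v_xF(t,x,v_{xx}/v_x).\tag{13}$$
The quotient variable $u=v_{xx}/v_x$ satisfies (N1).

(2) By Lemma 6 and (PS2), $\mathcal Z/\mathfrak a$ is $u_t=D_x^2K(t,x,u)$, and $\mathcal Z$ is obtained by adjoining potentials of the densities $u$ and $xu$. So $\mathcal Z$ is $v_t=K(t,x,v_{xx})$, and $\mathfrak a$ has the basis $e_1=\partial_v$, $e_2=x\partial_v$.

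The relations $[e_i,e]=\sum m_{ij}e_j$ give $\phi_v=m_{11}+m_{12}x$ and $x\phi_v+\phi_{v_x}=m_{21}+m_{22}x$. Hence
$$e=\zeta(x)\partial_x+\big((m_{11}+m_{12}x)v+\nu(t,x)\big)\partial_v,\qquad\zeta=m_{12}x^2+(m_{11}-m_{22})x-m_{21}.$$

If $(m_{ij})$ is a nonzero scalar, normalize $\phi=v+\nu$. The linearized equation is $K+\nu_t=K_u(u+\nu_{xx})$. Differentiating in $u$ gives $K_{uu}=0$, so $\mathcal Z$ is linear.

If $(m_{ij})$ is not scalar, then $\zeta\ne0$. A change $y=y(x)$, $z=\mu(x)v+\mu_0(t,x)$ makes $e=\partial_y$. Then $\mathfrak a$ consists of fields $\varphi(y)\partial_z$, where $\varphi$ ranges over a two-dimensional space closed under differentiation. This space is the kernel of an operator $\Lambda=D_y^2+c_1D_y+c_0$ with constant coefficients. The invariant equations are
$$z_t=F(t,\Lambda z).\tag{14}$$
The invariant $\kappa=\Lambda z$ satisfies $\kappa_t=\Lambda F(t,\kappa)$. In the quotient variables $x=\kappa$, $u=1/\kappa_y$, this reads
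$$y_x=u,\qquad y_t=-\big(D_x(F_x/u)+c_1F_x+c_0Fu\big),$$
which gives (N2).

For the converse, use the coverings (13) and (14). ∎

### Part 1

The coverings of (E2)–(E5) by $\mathcal L$ are Galois, with respective algebras
$$\langle\psi\partial_\psi\rangle,\qquad\langle\partial_y\rangle,\qquad\langle\partial_y,\psi\partial_\psi\rangle,\qquad\langle\partial_y,\ 2t\partial_y-y\psi\partial_\psi,\ \psi\partial_\psi\rangle.$$
The third algebra is abelian, and the fourth has derived algebra $\langle\psi\partial_\psi\rangle$.

Every law of $\mathcal L$ has a density $\phi\psi$, so $\psi\partial_\psi$ acts on $\mathrm{CL}(\mathcal L)$ as the identity. By Lemma 6, whenever $\psi\partial_\psi\in\mathfrak h$, we have $\mathrm{CL}(\mathcal L/\mathfrak h)=(\mathfrak h/\mathfrak h')^*$, and the next member of the tower is $\mathcal L/\mathfrak h'$. This gives the signatures of (E2), (E4) and (E5).

For (E3), the laws of the heat equation annihilated by $\partial_y$ are the multiples of the law with density $\psi$. So $d_0\le2$ by Lemma 6. The densities $1/u$ and $x/u$ are conserved. Their potentials are $y$ and $\Psi$, where $\Psi_y=\psi$ and $\Psi_t=\psi_y$. Hence $d_0=2$, and $\mathcal E^1$ is the heat equation for $\Psi$.

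The absence of further laws follows from Theorem B(4).

### Part 2

By Theorem B(2) and Lemma 6, the tower of potential systems is the derived series of $\mathfrak g$:
$$\mathcal E^k=\mathcal U/\mathfrak g^{(k)},\qquad d_k=\dim\mathfrak g^{(k)}/\mathfrak g^{(k+1)}\le2.$$
If $\dim\mathfrak g=5$, then $\mathfrak g$ is perfect and the signature is $(0)$. Otherwise $\sum d_k\le4$.

The largest solvable quotient of $\mathfrak g$ has a nilpotent derived algebra. A nilpotent algebra with one-dimensional abelianization is one-dimensional. So $d_1=1$ implies $d_2=0$. This leaves the seven listed signatures and $(2,2,0)$.

Suppose that the signature is $(2,2,0)$. Then $\mathfrak g'\cong\mathbb R^2$, and the two-dimensional algebra $\mathfrak g/\mathfrak g'$ acts on it by commuting operators. Abelian subalgebras of $\mathfrak{sl}_2$ have dimension at most one, so some $e\notin\mathfrak g'$ acts as a scalar. Put $\mathfrak h=\mathbb Re+\mathfrak g'$.

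If the scalar is zero, then $\dim\mathfrak h/\mathfrak h'=3$, contradicting Theorem B(2). If it is nonzero, Lemma 8 applied to $\mathcal U\to\mathcal U/\mathfrak h$ makes $\mathcal U$ linear, contradicting $\mathrm{CL}(\mathcal U)=0$.

To realize the seven signatures, let $\mathcal U$ be $v_t=3v_{yy}^{1/3}$ and put $\delta=y\partial_y-v\partial_v$. By Theorem B(1), each quotient $\mathcal U/\mathfrak h$ is an equation (1). Its signature is read from the derived series of $\mathfrak h$.

| $\mathfrak h$ | Signature |
|---|---|
| $0$ | $(0)$ |
| $\langle\partial_v\rangle$ | $(1,0)$ |
| $\langle\partial_y,\partial_v\rangle$ | $(2,0)$ |
| $\langle\delta,\partial_v\rangle$ | $(1,1,0)$ |
| $\langle\delta,\partial_y,\partial_v\rangle$ | $(1,2,0)$ |
| $\langle\partial_y,y\partial_v,\partial_v\rangle$ | $(2,1,0)$ |
| $\langle\delta,\partial_y,y\partial_v,\partial_v\rangle$ | $(1,2,1,0)$ |

### Part 3

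If $\mathcal E$ has no purely potential law, then every potential system is built from local laws alone. It is therefore Galois with an abelian algebra, spanned by the translations of the potentials. But the coverings (13) and (14) have non-abelian solvable algebras, and by Lemma 6 they are potential systems. So (N1) and (N2) have purely potential laws.

Conversely, suppose that $\mathcal E$ has a purely potential law. Then $d_0\ne0$, and $d_0\ne\infty$ by Theorem B(4).

We also have $d_1>0$. Indeed, a potential system built from local laws is $\mathcal E^1/\mathfrak h$ with $\mathfrak h\subset\mathbb R^{d_0}$. If $d_1=0$, its laws correspond to functionals on $\mathfrak h$. These extend to $\mathbb R^{d_0}$, so the laws are local, and no purely potential law could ever arise.

If $\mathcal E$ is non-exceptional, then $\mathcal E^2\to\mathcal E$ is Galois with algebra $\mathfrak g/\mathfrak g^{(2)}$. By part 2, this algebra is solvable, non-abelian, and of dimension two or three. A three-dimensional solvable algebra has a two-dimensional abelian ideal. Since $\mathcal E^2$ is not equivalent to a linear equation, Lemma 8 gives (N1) or (N2).

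For the exceptional equations, apply Lemma 8 to the following coverings.

- For (E2), adjoin to $\mathcal L$ a potential with $\Psi_y=\phi\psi$. The algebra is $\langle\partial_\Psi,\Psi\partial_\Psi\rangle$.
- For (E3), use $z_t=z_{yy}$ with $\psi=z_{yy}$. The algebra is $\langle\partial_y\rangle\ltimes\langle\partial_z,y\partial_z\rangle$.
- For (E4), use $\Psi_t=\Psi_{yy}$ with $\psi=\Psi_y$. The algebra is $\langle\Psi\partial_\Psi\rangle\ltimes\langle\partial_y,\partial_\Psi\rangle$.
- For (E5), use $\mathcal L$ itself, whose algebra is the Heisenberg algebra.

In the last three cases the action on the abelian ideal is non-scalar. This completes the proof. ∎
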